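\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\sgn}{sgn}

\title{Boundedness of the Riesz transform on $H^1$ on arbitrary graphs,\\ and optimal $L^p$ constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a connected weighted graph, with no assumption on its volume growth or its Markov kernel. We construct Hardy spaces $H^1(\Gamma)$ of functions and $H^1(T_\Gamma)$ of $1$-forms between which the Riesz transform $d\Delta^{-1/2}$ is an isomorphism. The space $H^1(\Gamma)$ has a maximal and an atomic description, and it interpolates with $L^2$ to give $L^p$. Under doubling and sub-Gaussian estimates, these are the spaces introduced by Feneuil.

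We also prove that the Riesz transform, measured on the edges, has norm at most $1/(p-1)$ on $L^p$ for $1<p\le2$ and weak type $(1,1)$ constant at most $2$, and that neither constant can be lowered. The same two constants are valid and optimal on complete Riemannian manifolds, in every dimension $n\ge2$.
\end{abstract}

\tableofcontents

\bigskip
Functions are real valued, and $a_+=\max\{a,0\}$. We write $X\lesssim Y$ when $X\le CY$, and $X\simeq Y$ when $X\lesssim Y\lesssim X$. The constant $C$ is absolute, except in Section \ref{subG} and in \eqref{D}, \eqref{UE}, where it may depend on the graph.

\section{Introduction and statement of the results}

\subsection{Introduction}

On $\R^n$, the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for $1<p<\infty$. Two substitutes survive at $p=1$: it is of weak type $(1,1)$, and it is bounded on the Hardy space $H^1$ \cite{FS}. Either one gives back the range $1<p<2$ by interpolation.

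On manifolds and graphs, the weak type estimate was obtained from volume doubling together with Gaussian \cite{CD99,Rus} or sub-Gaussian \cite{CCFR} kernel bounds. Boundedness can fail for every $p>2$ \cite{CCFR}. Coulhon and Duong \cite{CD03} conjectured that no hypothesis is needed for $1<p<2$. Chen, Jiang, Li and Li \cite{CJLL} recently proved this, with weak type constant $2$, by adapting the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. Wang \cite{Wan} treated graphs. In both papers the $L^p$ bounds come from Marcinkiewicz interpolation.

The Hardy space theory still relies on geometric hypotheses. Under doubling alone, the Riesz transform is bounded on the Hardy spaces of \cite{AMR,Fen2}, but Gaussian bounds are used there to recover $L^p$. Feneuil \cite{Fen} built Hardy spaces that both carry the Riesz transform and interpolate to $L^p$, assuming doubling and pointwise bounds of sub-Gaussian type. For manifolds of bounded geometry with a spectral gap, see \cite{MMV}.

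We have two aims:
\begin{itemize}
\item to remove all the hypotheses from the theorem of \cite{Fen}, with spaces that reduce to those of \cite{Fen} when these hypotheses hold;
\item to find the best $L^p$ and weak type constants that are valid on all graphs, or on all manifolds.
\end{itemize}
The best constant on one given space is a different question. For recent work on $\R^n$ and on Bessel operators, see \cite{BHV,Pre1,Pre2,Pre3}.

Our main tool is a signed version of the decomposition of \cite{OSS,CJLL,Wan}. We show that it yields exactly the inequality from which Burkholder's martingale estimates follow by integration \cite{Bur,Ose}. On graphs, this requires a particular averaging operator from edges to vertices. The decomposition also defines our maximal function. Our atoms are exact forms, as in \cite{LM,RT}, but they are supported on arbitrary sets instead of balls.

\subsection{Main result}

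Let $\Gamma$ be a connected graph with weights $\mu_{xy}$, measure $m$, Markov operator $P$ and Laplacian $\Delta=I-P$. The set $T_\Gamma$ of oriented edges carries the measure $\mu$, and
\[df(x,y)=\frac{f(x)-f(y)}{\sqrt2},\qquad\text{so that}\qquad \|df\|_{L^2(T_\Gamma)}=\|\Delta^{1/2}f\|_{L^2(\Gamma)}.\]
The Riesz transform $R=d\Delta^{-1/2}$ is an isometry on the closure $L^2_0$ of the range of $\Delta$. This space is all of $L^2(\Gamma)$ if $m(\Gamma)=\infty$, and consists of the functions of mean zero otherwise. Details are in Section \ref{setting}.

We first recall the setting of \cite{Fen}. The graph is infinite and of bounded degree, with distance $\delta$. A bounded function $\beta\ge1$ on $\Gamma^2$ is given such that $\rho=\delta^\beta$ is a quasidistance. Let $B(x,r)=\{y:\rho(x,y)<r\}$ and $V(x,r)=m(B(x,r))$, and let $p_k$ be the kernel of $P^k$. The hypotheses are
\begin{gather}
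\inf_x\mu_{xx}/m(x)>0,\tag{LB}\label{LB}\\
V(x,2r)\lesssim V(x,r),\tag{D$_\beta$}\label{D}\\
p_{k-1}(x,y)\le\frac{C_N}{V(x,k)}\Big(1+\frac{\rho(x,y)}k\Big)^{-N}\quad\text{for all }N\text{ and }k\ge1.\tag{UE$_\beta$}\label{UE}
\end{gather}

\begin{theo}[Feneuil \cite{Fen}]\label{old}
Under \eqref{LB}, \eqref{D} and \eqref{UE}, there are Banach spaces $H^1_\rho(\Gamma)$ and $H^1_\rho(T_\Gamma)$, embedded in $L^1$, with the following properties. One has $\|Rf\|_{H^1_\rho}\simeq\|f\|_{H^1_\rho}$ on the dense subspace $H^1_\rho(\Gamma)\cap L^2$. Linear operators that are bounded on $L^2$ and from $H^1_\rho(\Gamma)$ to $L^1$ are bounded on $L^p$ for $1<p<2$.
\end{theo}

Our result is the following.

\begin{theo}\label{main}
Let $\Gamma$ be any connected weighted graph. The Banach spaces $H^1(\Gamma)\subset L^1(\Gamma)$ and $H^1(T_\Gamma)\subset L^1(T_\Gamma)$ of Section \ref{hardy} have the following properties.
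\begin{enumerate}
\item $R$ extends to an isomorphism from $H^1(\Gamma)$ onto $H^1(T_\Gamma)$.
\item If a sublinear operator $\mathcal S$ is bounded from $L^2_0$ to $L^2$ and from $H^1(\Gamma)\cap L^2$ to $L^1$, then $\|\mathcal Sf\|_p\le C\|f\|_p$ for $1<p<2$ and $f\in L^2_0$. Here $C$ depends only on $p$ and on the two norms of $\mathcal S$.
\item Under the hypotheses of Theorem \ref{old}, $H^1(\Gamma)=H^1_\rho(\Gamma)$ and $H^1(T_\Gamma)=H^1_\rho(T_\Gamma)$, with equivalent norms.
\end{enumerate}
Moreover, for $f\in L^2_0$, $1<p\le2$ and $\lambda>0$,
\begin{equation}\label{sharp}
\|Rf\|_p\le\frac1{p-1}\|f\|_p\qquad\text{and}\qquad\mu\{|Rf|>\lambda\}\le\frac2\lambda\|f\|_1 .
\end{equation}
Neither constant in \eqref{sharp} can be lowered, even among graphs satisfying \eqref{LB}, \eqref{D} and \eqref{UE} with $\beta\equiv2$.
\end{theo}

In our normalization, the weak type constant obtained in \cite{Wan} is $2\sqrt2$.

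\begin{rmk}\label{vertex}
In \cite{Fen}, a form $\omega$ is measured through $|\omega|_x=(m(x)^{-1}\sum_y\mu_{xy}\omega(x,y)^2)^{1/2}$, and $\nabla f(x)=|df|_x$. With this norm, the Riesz transform is not bounded on every graph when $p<2$: test it on the indicator of a leaf attached to a much heavier vertex (see also \cite{CCH}). Suppose, as in \cite{Wan}, that
\[\kappa=\sup_x\frac{m(\{x\}\cup\{y:y\sim x\})}{m(x)}<\infty .\]
This follows from \eqref{D}. Then $H^1(T_\Gamma)$ also embeds in $L^1$ for the norm of \cite{Fen}, and $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for $1<p\le 2$; see Section \ref{proofmain}.
\end{rmk}

Section \ref{tools} sets up the notation and the obstacle decomposition. Section \ref{estimates} proves \eqref{sharp}. Section \ref{hardy} defines the Hardy spaces and shows that their different descriptions agree. Section \ref{proofmain} completes the proof of Theorem \ref{main}. The examples showing optimality are in Appendix \ref{examples}, and Appendix \ref{manifolds} deals with manifolds.

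\section{Notations and tools}\label{tools}

\subsection{The discrete setting}\label{setting}

The set $\Gamma$ is countable, $\mu_{xy}=\mu_{yx}\ge0$, and $0<m(x)=\sum_y\mu_{xy}<\infty$. We write $x\sim y$, or $(x,y)\in T_\Gamma$, when $\mu_{xy}>0$. Loops and infinite degrees are allowed. Set $P(x,y)=\mu_{xy}/m(x)$ and $Pf(x)=\sum_yP(x,y)f(y)$.

A $1$-form is an antisymmetric function on $T_\Gamma$, and $L^p(T_\Gamma)$ refers to the measure $\mu$. The operator $d^*\omega(x)=\sqrt2\sum_yP(x,y)\omega(x,y)$ is bounded on $L^1$ and on $L^2$, and $d^*d=\Delta$.

The binomial series gives
\begin{equation}\label{K}
A:=\Delta^{1/2}=I-K,\qquad K=\sum_{k\ge1}\gamma_kP^k,\qquad \gamma_k\simeq k^{-3/2},\qquad\sum_{k\ge1}\gamma_k=1 .
\end{equation}
Thus $K$ is a self-adjoint Markov operator. The space
\[\F=\{AF:\ F\in L^1\cap L^\infty\}\]
is dense in $L^2_0$, and $R$ is the isometry determined by $R(AF)=dF$. It satisfies $d^*R=A$.

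Let $L^1_0$ be the closure of $\F$ in $L^1$. By the Hahn--Banach theorem, it consists of the integrable functions that are orthogonal to all bounded harmonic functions.

\subsection{The obstacle decomposition}

For $\lambda>0$, $a\in\R$ and $s,w\ge0$, define
\[\psi_\lambda(a)=2\lambda|a|-\lambda^2+(\lambda-|a|)_+^2,\qquad \Phi(s,w)=s^2-(s-w)_+^2 .\]
So $\psi_\lambda(a)=a^2$ for $|a|\le\lambda$, and $|\psi_\lambda(a)-\psi_\lambda(b)|\le|a^2-b^2|$. For $1<p<2$,
\begin{equation}\label{psip}
\int_0^\infty\psi_\lambda(a)\lambda^{p-3}\,d\lambda=C_p|a|^p\qquad\text{with }C_p<\infty .
\end{equation}

\begin{defi}
A \emph{$\lambda$-decomposition} of $f$ is a pair $(g,u)$ of functions in $L^1\cap L^\infty$ such that
\[f=g+Au,\qquad|g|\le\lambda,\qquad g=\lambda\sgn u\ \text{ on }\{u\ne0\}.\]
\end{defi}

The next two lemmas only use that $K$ is self-adjoint, preserves positivity, and contracts $L^1$ and $L^\infty$. They therefore hold for any such operator on a $\sigma$-finite measure space.

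\begin{lem}\label{exist}
If $F\in L^1\cap L^\infty$, then $AF$ has a $\lambda$-decomposition with $\|u\|_1\le\|F\|_1$ and $\|u\|_\infty\le2\|F\|_\infty$.
\end{lem}

\begin{proof}
We minimize $J(u)=\frac12\langle A(F-u),F-u\rangle+\lambda\|u\|_1$ over $L^1\cap L^2$. Truncating $F-u$ at $\pm\|F\|_\infty$ increases neither term, and $J(F)=\lambda\|F\|_1$. So we may restrict $u$ to the set given by the two stated bounds. This set is weakly compact in $L^2$ and $J$ is weakly lower semicontinuous, so a minimizer $u$ exists.

Let $g=A(F-u)$. Comparing $J(u)$ with $J(u+\epsilon\phi)$ as $\epsilon\downarrow0$ gives $\langle g,\phi\rangle\le\lambda\|\phi\|_1$ for all $\phi\in L^1\cap L^2$. Hence $|g|\le\lambda$. Comparing it with $J((1-\epsilon)u)$ gives $\langle g,u\rangle\ge\lambda\|u\|_1$. Hence $gu=\lambda|u|$.
\end{proof}

Part (i) below is a contraction principle in the spirit of \cite{BS}.

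\begin{lem}\label{basic}
Let $(g,u)$ and $(g',u')$ be $\lambda$-decompositions of $f$ and $f'$. Then
\begin{enumerate}
\item[(i)] $\|g-g'\|_1\le\|f-f'\|_1$;
\item[(ii)] $\displaystyle\|g\|_2^2+\int\Phi\big((\lambda-|f|)_+,K|u|\big)\,dm\le\int\psi_\lambda(f)\,dm\le\|f\|_2^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(g-g')(u-u')\ge0$ everywhere. Since $g+u=f+Ku$, it follows that
\[|g-g'|+|u-u'|\le|f-f'|+K|u-u'|,\]
and (i) follows by integration. Taking $g'=u'=0$, we also get
\begin{equation}\label{point}
|g|+|u|\le|f|+K|u| .
\end{equation}
Apply $\psi_\lambda$ to both sides of \eqref{point}. This gives
\[g^2+2\lambda|u|\le\psi_\lambda(f)+2\lambda K|u|-\Phi\big((\lambda-|f|)_+,K|u|\big),\]
and (ii) follows by integration.
\end{proof}

By (i), $g$ is determined by $f$. We denote it by $\tau_\lambda f$ and regard it as a truncation of $f$ at height $\lambda$. The map $\tau_\lambda$ extends from $\F$ to an $L^1$-contraction on $L^1_0$. Since $|\tau_\lambda f|\le\lambda$, it is also continuous from $L^1_0$ to $L^2$.

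If $f\in\F$, then $\tau_\lambda f=f$ for $\lambda\ge\|f\|_\infty$. Hence $\tau_\lambda f\to f$ in $L^1$ as $\lambda\to\infty$, for every $f\in L^1_0$. We set
\[n_f(\lambda)=\lambda^{-2}\|\tau_\lambda f\|_2^2 .\]
Every $\lambda$-decomposition of $f$ satisfies $m\{u\ne0\}\le n_f(\lambda)$.

\begin{lem}\label{stab}
\begin{enumerate}
\item[(i)] If $f\in L^1_0$ and $0<s<t$, then $\|\tau_tf-\tau_sf\|_1\le2(t-s)s^{-2}\|\tau_tf\|_2^2$.
\item[(ii)] If $F,v\in L^1\cap L^\infty$, then $\|\tau_\lambda(AF)\|_2\le\|d(F-v)\|_2+4\lambda\, m\{v\ne0\}^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By continuity we may assume $f\in\F$. Let $(g,u)$ be a $t$-decomposition of $f$, and let $g'$ be the usual truncation of $g$ at $\pm s$. Then $(g',u)$ is an $s$-decomposition of $f+g'-g$, so $\|\tau_sf-g'\|_1\le\|g-g'\|_1$. It remains to note that $\|g-g'\|_1\le(t-s)\,m\{|g|>s\}\le(t-s)s^{-2}\|g\|_2^2$.

(ii) Assume that $E=\{v\ne0\}$ has finite measure, and let $(g,u)$ be a $\lambda$-decomposition of $AF$. Put $g'=g$ off $E$ and $g'=\lambda\sgn(u-v)$ on $E$. Then $(g',u-v)$ is a $\lambda$-decomposition of $A(F-v)+g'-g$. By Lemma \ref{basic}(ii), $\|g'\|_2\le\|d(F-v)\|_2+\|g'-g\|_2$. Finally, $\|g'-g\|_2\le2\lambda m(E)^{1/2}$.
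\end{proof}

\section{Sharp estimates}\label{estimates}

\subsection{Averaging from edges to vertices}

On a manifold, $du$ vanishes almost everywhere on $\{u=0\}$. On a graph it does not, and this accounts for the factor $\sqrt2$ lost in \cite{Wan}. The following lemma bounds an average of $|du|$ by exactly the quantity that appears in Lemma \ref{basic}(ii).

\begin{lem}\label{coupling}
There are probability measures $(\pi_x)_{x\in\Gamma}$ on $T_\Gamma$ such that $\sum_xm(x)\pi_x=\mu$ and, for every bounded $u$,
\[\int|du|\,d\pi_x\le K|u|(x)\qquad\text{whenever }u(x)=0 .\]
\end{lem}

\begin{proof}
The operator
\[S=\sqrt2\,(\sqrt2+A)^{-1}=\sqrt2\sum_{n\ge0}(1+\sqrt2)^{-n-1}K^n\]
is self-adjoint and Markov. Let $S(x,y)$ be its transition probabilities, and put $\pi_x(y,z)=S(x,y)P(y,z)$. Since $\sum_xm(x)S(x,y)=m(y)$, we have $\sum_xm(x)\pi_x=\mu$.

Next, $I+P=2-A^2=(\sqrt2+A)(\sqrt2-A)$. Therefore
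\[\int|du|\,d\pi_x\le\frac1{\sqrt2}\,S(I+P)|u|(x)=(\sqrt2-A)|u|(x)=(\sqrt2-1)|u(x)|+K|u|(x).\qedhere\]
\end{proof}

\subsection{A Burkholder inequality}

For $a,b\ge0$, let
\[W_\lambda(a,b)=\min\{b,(\lambda-a)_+\}^2-\psi_\lambda(a)=\begin{cases}b^2-a^2&\text{if }a+b\le\lambda,\\ \lambda^2-2\lambda a&\text{if }a+b>\lambda.\end{cases}\]
This is Burkholder's function for the weak type inequality of martingale transforms. The next lemma is the classical integration method \cite{Bur,Ose}.

\begin{lem}\label{integ}
Let $a,b$ be nonnegative square integrable functions on a $\sigma$-finite measure space $(X,\Pi)$. Assume that $\int W_\lambda(a,b)\,d\Pi\le0$ for all $\lambda>0$. Then $\lambda\Pi\{b>\lambda\}\le2\|a\|_1$, and $\|b\|_p\le(p-1)^{-1}\|a\|_p$ for $1<p<2$.
\end{lem}

\begin{proof}
The first assertion follows from $W_\lambda(a,b)\ge\lambda^2\1_{\{b>\lambda\}}-2\lambda a$. For the second, we may assume $a\in L^p$. A direct computation gives
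\[\int_0^\infty W_\lambda(a,b)\lambda^{p-3}\,d\lambda=\frac2{p(2-p)}\,U(a,b),\qquad U(a,b)=(a+b)^{p-1}\Big(b-\frac a{p-1}\Big).\]
Fubini's theorem applies because of $W_\lambda\ge-\psi_\lambda(a)$ and \eqref{psip}. Hence $\int U(a,b)\,d\Pi\le0$. We conclude with Burkholder's pointwise inequality \cite{Bur}, valid for $1<p\le2$:
\[b^p-(p-1)^{-p}a^p\le p^{2-p}\,U(a,b).\qedhere\]
\end{proof}

\begin{prop}\label{burk}
For $f\in L^2_0$ and $\lambda>0$,
\begin{equation}\label{master}
\sum_xm(x)\int\min\big\{|Rf|,(\lambda-|f(x)|)_+\big\}^2\,d\pi_x\le\int\psi_\lambda(f)\,dm .
\end{equation}
Consequently \eqref{sharp} holds.
\end{prop}

\begin{proof}
The right side of \eqref{master} is continuous on $L^2$. By Fatou's lemma, we may therefore assume $f\in\F$. Let $(g,u)$ be a $\lambda$-decomposition of $f$, so that $Rf=Rg+du$. Fix $x$, and write $s=(\lambda-|f(x)|)_+$ and $k=K|u|(x)$. We claim that
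\begin{equation}\label{local}
\int\min\{|Rf|,s\}^2\,d\pi_x\le\int|Rg|^2\,d\pi_x+\Phi(s,k).
\end{equation}

If $u(x)\ne0$, then $|g(x)|=\lambda$, and \eqref{point} gives $k\ge s$. So $\Phi(s,k)=s^2$ and \eqref{local} is clear.

If $u(x)=0$, we use the inequality
\[\min\{z+w,s\}^2\le z^2+\Phi(s,w)\qquad(z,w\ge0).\]
When $z+w\le s$, it reduces to $2zw+w^2\le2sw-w^2$. Otherwise it follows from $z\ge(s-w)_+$. Take $z=|Rg|$ and $w=|du|$. Since $\Phi(s,\cdot)$ is concave and nondecreasing, Jensen's inequality and Lemma \ref{coupling} give \eqref{local}.

Now sum \eqref{local} against $m$. The first term on the right contributes $\|Rg\|_2^2=\|g\|_2^2$, so Lemma \ref{basic}(ii) gives \eqref{master}.

Finally, apply Lemma \ref{integ} on $\Gamma\times T_\Gamma$, with $\Pi(x,e)=m(x)\pi_x(e)$, $a=|f(x)|$ and $b=|Rf(e)|$. The marginals of $\Pi$ are $m$ and $\mu$, so we obtain \eqref{sharp} for $p<2$. The case $p=2$ is the isometry.
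\end{proof}

\section{Equality of Hardy spaces}\label{hardy}

\subsection{Definition of Hardy spaces}

The first definition uses atoms.

\begin{defi}
A bounded function $u$ is \emph{elementary} if it vanishes outside some set $E$ with $0<m(E)<\infty$ and $\|du\|_2\le m(E)^{-1/2}$. We then call $Au$ an \emph{atom on $\Gamma$} and $du$ an \emph{atom on $T_\Gamma$}.
\end{defi}

For such a $u$, the function $A|u|$ has integral zero, equals $-K|u|$ off $E$, and has $L^2$ norm $\|d|u|\|_2\le\|du\|_2$. By the Cauchy--Schwarz inequality on $E$,
\begin{equation}\label{kato}
\int_{E^c}K|u|\,dm=\int_EA|u|\,dm\le1,\qquad\text{and hence}\qquad\|Au\|_1\le2 .
\end{equation}
Also $\|du\|_1\le\sqrt2$, because the edges meeting $E$ have measure at most $2m(E)$.

\begin{defi}
The space $H^1_{at}(\Gamma)$ consists of the sums $\sum c_ja_j$, where the $a_j$ are atoms on $\Gamma$ and $\sum|c_j|<\infty$. Its norm $\|\cdot\|_{at}$ is the infimum of $\sum|c_j|$ over all such representations. The space $H^1(T_\Gamma)$ is defined in the same way from the atoms on $T_\Gamma$.
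\end{defi}

Both are quotients of $\ell^1$ spaces. So they are Banach spaces, continuously embedded in $L^1_0$ and $L^1(T_\Gamma)$ respectively.

\begin{prop}\label{iso}
The formula $R(\sum c_jAu_j)=\sum c_jdu_j$ defines an isometric isomorphism from $H^1_{at}(\Gamma)$ onto $H^1(T_\Gamma)$. It agrees with the Riesz transform on $H^1_{at}\cap L^2$, and $d^*Rf=Af$ for all $f\in H^1_{at}$.
\end{prop}

\begin{proof}
Let $f=\sum c_jAu_j$ belong to $L^2$. It has integral zero, so $f\in L^2_0$. Apply the weak type estimate in \eqref{sharp} to $f-\sum_{j\le n}c_jAu_j$ and let $n\to\infty$. This shows that $\sum c_jdu_j$ is the Riesz transform of $f$. The case $f=0$ shows that the formula is well defined. The map is onto by definition, and $d^*Rf=Af$ by continuity in $L^1$.

It remains to prove injectivity, from which the equality of norms follows. For this we check that
\begin{equation}\label{liouville}
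f\in L^1\text{ and }Af=0\quad\Longrightarrow\quad f\text{ is constant}.
\end{equation}
Indeed $Pf=f$, so $(f-c)_+\le P(f-c)_+$ for every $c\ge0$. Both sides have the same integral, so they are equal. Suppose that $x\sim y$ and $f(x)<f(y)$. Replacing $f$ by $-f$ and exchanging $x$ and $y$ if necessary, we may assume $f(y)>0$. Then equality fails at $x$ for $c=f(x)_+$. This proves \eqref{liouville}.

If $f\in H^1_{at}$ and $Rf=0$, then $Af=0$. So $f$ is a constant with integral zero, that is, $f=0$.
\end{proof}

The second definition uses a maximal function.

\begin{defi}
For $f\in L^1_0$, let
\[f^*=\sup_{\lambda>0}|\tau_\lambda f|,\qquad Q(f)=\int_0^\infty n_f(\lambda)\,d\lambda .\]
We set $H^1_{max}(\Gamma)=\{f\in L^1_0:\ f^*\in L^1\}$.
\end{defi}

\begin{lem}\label{maxQ}
For $f\in L^1_0$, one has $\frac12Q(f)\le\|f^*\|_1\le2Q(f)$.
\end{lem}

\begin{proof}
The first inequality follows from $|\tau_\lambda f|\le\min\{\lambda,f^*\}$ and $\int_0^\infty\min\{\lambda,a\}^2\lambda^{-2}d\lambda=2a$.

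For the second, note that $\|\tau_\lambda f\|_2^2\le\lambda\|f\|_1$. By Lemma \ref{stab}(i), each function $\lambda\mapsto\tau_\lambda f(x)$ is locally Lipschitz. It tends to $0$ as $\lambda\to0$, so $f^*\le\int_0^\infty|\partial_\lambda\tau_\lambda f|\,d\lambda$. The same lemma and Fatou's lemma give $\|\partial_\lambda\tau_\lambda f\|_1\le2n_f(\lambda)$ for almost every $\lambda$.
\end{proof}

\subsection{$H^1_{at}\subset H^1_{max}$}

Since $\tau_\lambda$ is not linear, it is not enough to estimate one atom. No covering lemma is available to control how the supports of several atoms overlap. Instead, we sort the values of the elementary functions at each vertex.

\begin{prop}\label{atmax}
If $f\in H^1_{at}(\Gamma)$, then $Q(f)\le48\|f\|_{at}$.
\end{prop}

\begin{proof}
By Fatou's lemma, $Q$ is lower semicontinuous on $L^1_0$. So it suffices to prove $Q(AF)\le48\sum c_j$ for a finite sum $F=\sum c_ju_j$, where $c_j>0$ and $u_j$ is elementary with set $E_j$.

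Choose disjoint intervals $I_j\subset(0,\infty)$ of lengths $c_j/m(E_j)$, and put
\[\phi_x(t)=\sum_jm(E_j)u_j(x)\1_{I_j}(t),\qquad N(x)=\sum_j|I_j|\1_{E_j}(x).\]
Then $F(x)=\int\phi_x(t)\,dt$, the support of $\phi_x$ has measure at most $N(x)$, and $\|N\|_1=\sum c_j$.

Let $t\mapsto w_t^\pm(x)$ be the nonincreasing rearrangements of $(\pm\phi_x)_+$, and let $w_t=w_t^+-w_t^-$. Then $F=\int_0^\infty w_t\,dt$, and $w_t(x)=0$ for $t>N(x)$. Rearrangement is a contraction in $L^2(dt)$, so
\[\int_0^\infty|w_t(x)-w_t(y)|^2\,dt\le2\int_0^\infty|\phi_x(t)-\phi_y(t)|^2\,dt=2\sum_jc_jm(E_j)|u_j(x)-u_j(y)|^2 .\]
Summing over the edges gives $\int_0^\infty\|dw_t\|_2^2\,dt\le2\sum c_j$.

The function $v_\lambda=\int_\lambda^\infty w_t\,dt$ is bounded and vanishes outside $\{N>\lambda\}$. Hardy's inequality, applied on each edge to $d(F-v_\lambda)=\int_0^\lambda dw_t\,dt$, gives
\[\int_0^\infty\lambda^{-2}\|d(F-v_\lambda)\|_2^2\,d\lambda\le8\sum c_j .\]
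By Lemma \ref{stab}(ii), $n_{AF}(\lambda)\le2\lambda^{-2}\|d(F-v_\lambda)\|_2^2+32\,m\{N>\lambda\}$. Integrating in $\lambda$ completes the proof.
\end{proof}

\subsection{$H^1_{max}\subset H^1_{at}$}

\begin{lem}\label{step}
If $f\in L^1_0$ and $s>0$, then
\[\|\tau_{2s}f-\tau_sf\|_{at}\le3s\,\big(n_f(s)+n_f(2s)\big).\]
If $f\in\F$, then $\tau_{2s}f-\tau_sf$ is the right-hand side times a single atom.
\end{lem}

\begin{proof}
Let $M=n_f(s)+n_f(2s)$. If $f\in\F$, take decompositions of $f$ at the heights $s$ and $2s$. They give $\tau_{2s}f-\tau_sf=Av$, with $v$ bounded, $m\{v\ne0\}\le M$ and $\|Av\|_2\le3s\sqrt M$. So $v$ is $3sM$ times an elementary function.

In general, let $f_i\in\F$ tend to $f$ in $L^1$, and let $v_i$ and $M_i$ correspond to $f_i$. Then $M_i\to M$, and $Av_i\to\tau_{2s}f-\tau_sf$ in $L^1$ and in $L^2$. Moreover,
\[\|Av_i-Av_j\|_{at}\le(M_i+M_j)^{1/2}\|Av_i-Av_j\|_2 .\]
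Hence the convergence also holds in $H^1_{at}$, and the estimate passes to the limit.
\end{proof}

\begin{theo}\label{equal}
One has $H^1_{max}(\Gamma)=H^1_{at}(\Gamma)$, and $\|f^*\|_1\simeq Q(f)\simeq\|f\|_{at}$ with absolute constants.
\end{theo}

From now on this space is denoted by $H^1(\Gamma)$.

\begin{proof}
By Lemma \ref{maxQ} and Proposition \ref{atmax}, it remains to show $\|f\|_{at}\lesssim Q(f)$ when $Q(f)<\infty$. Averaging over $\theta\in[1,2]$ against $d\theta/\theta$, we find $\theta$ such that the numbers $s_k=2^k\theta$ satisfy
\[\sum_{k\in\mathbb Z}s_kn_f(s_k)\le Q(f)/\log2 .\]
By Lemma \ref{step}, the series $\sum_k(\tau_{s_{k+1}}f-\tau_{s_k}f)$ converges in $H^1_{at}$, with norm $\lesssim Q(f)$. Its pointwise sum is $f$.
\end{proof}

\subsection{The sub-Gaussian case}\label{subG}

In this subsection we assume the hypotheses of Theorem \ref{old}. In particular $m(\Gamma)=\infty$, and $V(x,tr)\lesssim t^DV(x,r)$ for $t\ge1$ and some $D$. Besides Theorem \ref{old}, we use three facts from \cite[Sections 2.3, 3.3 and 4]{Fen}.
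\begin{enumerate}
\item[(a)] The function $k|p_k-p_{k-1}|$ satisfies the same bound \eqref{UE} as $p_{k-1}$.
\item[(b)] The functional
\[Lf(x)=\Big(\sum_{k\ge1}\frac1{V(x,k)}\int_{B(x,k)}|AP^{k-1}f|^2\,dm\Big)^{1/2}\]
is bounded on $L^2$. A function $f\in L^2$ is in $H^1_\rho(\Gamma)$ if and only if $Lf\in L^1$, and then $\|f\|_{H^1_\rho}\simeq\|Lf\|_1$.
\item[(c)] Fix $\epsilon>0$. Then $H^1_\rho(T_\Gamma)$ is the space of $\ell^1$ sums of molecules $\sqrt k\,d(I+k\Delta)^{-1/2}b$, where $k\ge1$ and $\|b\|_{L^2(C_j)}\le2^{-j\epsilon}V(x,2^jk)^{-1/2}$ for $j\ge0$. Here the annuli $C_j\subset B(x,C2^jk)$ partition $\Gamma$.
\end{enumerate}

\begin{lem}\label{atomF}
Every atom $a$ on $\Gamma$ satisfies $\|La\|_1\lesssim1$.
\end{lem}

\begin{proof}
Write $a=Au$, where $u$ is elementary with set $E$. Let $\mathcal M$ be the uncentered maximal operator over $\rho$-balls. By \eqref{UE}, $P^k\1_E(z)\le C_0\mathcal M\1_E(x)$ whenever $\rho(x,z)<k$, with some $C_0\ge1$. Let $O=\{\mathcal M\1_E>1/(2C_0)\}\supset E$. Then $m(O)\lesssim m(E)$, so $\|La\|_{L^1(O)}\lesssim1$ by (b).

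For $z\in E$, let $r(z)=\rho(z,O^c)\ge1$. If $k>r(z)$, then $P^k\1_{E^c}(z)\ge\frac12$. By \eqref{K}, it follows that $K\1_{E^c}(z)\gtrsim r(z)^{-1/2}$. As $K$ is self-adjoint, \eqref{kato} now yields
\begin{equation}\label{hardyineq}
\sum_{z\in E}|u(z)|\,r(z)^{-1/2}m(z)\lesssim1 .
\end{equation}
Let $x\notin O$. Since $AP^{k-1}a=\Delta P^{k-1}u$, fact (a) and Minkowski's inequality give, for large $N$,
\begin{align*}
La(x)&\lesssim\sum_{z\in E}|u(z)|m(z)\Big(\sum_{k\ge1}\frac{(1+\rho(x,z)/k)^{-2N}}{k^2V(z,k)^2}\Big)^{1/2}\\
&\lesssim\sum_{z\in E}\frac{|u(z)|m(z)}{V(z,\rho(x,z))\,\rho(x,z)^{1/2}} .
\end{align*}
Here $\rho(x,z)\ge r(z)$. Summing in $x$ over dyadic annuli around $z$, and using \eqref{hardyineq}, we obtain $\|La\|_{L^1(O^c)}\lesssim1$.
\end{proof}

\begin{lem}\label{molecule}
The molecules in (c) form a bounded subset of $H^1(T_\Gamma)$.
\end{lem}

\begin{proof}
Fix a ball $B=B(x_0,k)$, and write $V=m(B)$.

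\emph{Step 1.} Let $0\le W\in L^1\cap L^\infty$ satisfy
\begin{equation}\label{three}
\|dW\|_2^2\lesssim\frac Vk,\qquad\int_{\{W<1\}}|\Delta W|\,dm\lesssim\frac Vk,\qquad m\{W>t\}\lesssim\frac V{\sqrt t}\quad(0<t\le1).
\end{equation}
We claim that $\|dW\|_{H^1}\lesssim V/\sqrt k$. Write $W=(W-1)_++\sum_{j\ge0}W_j$, where $W_j=\min\{W,2^{-j}\}-\min\{W,2^{-j-1}\}$. The first term is $O(V/\sqrt k)$ times an elementary function. Since $\Delta W$ has integral zero,
\[\|dW_j\|_2^2\le\langle dW,dW_j\rangle=\int\Delta W\,(W_j-2^{-j-1})\,dm\lesssim2^{-j}V/k .\]
Also $m\{W_j\ne0\}\lesssim2^{j/2}V$. So $W_j$ is $O(2^{-j/4}V/\sqrt k)$ times an elementary function, and the claim follows.

\emph{Step 2.} Let $b\ge0$ be supported in $B$, with $\|b\|_2^2\le V$, and let $v=(I+k\Delta)^{-1/2}b$. We claim that $\|dv\|_{H^1}\lesssim V/\sqrt k$.

By the spectral theorem, $\|dv\|_2^2\le V/k$. Expanding $(1+k(1-z))^{-1/2}$ gives $v=\sum_{l\ge1}a_lP^{l-1}b$, with $a_l\ge0$. Differentiating at $z=1$ shows that $\sum a_ll^N\lesssim k^N$ for each integer $N\ge0$. By \eqref{UE}, (a) and doubling, for $x\ne z$ and all $l\ge1$,
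\[p_{l-1}(x,z)+l\,|p_l(x,z)-p_{l-1}(x,z)|\lesssim\frac1{V(z,\rho(x,z))}\Big(\frac l{\rho(x,z)}\Big)^N .\]
Hence, outside a fixed dilate $B'$ of $B$,
\[v(x)+k|\Delta v(x)|\lesssim\big(k/\rho(x,x_0)\big)^N .\]
Now let $h=2P^{k-1}\1_{B''}$, where $B''$ is a fixed dilate of $B$, large enough that $h\ge1$ on $B'$. This is possible by \eqref{UE}. We have $h(x)+k|\Delta h(x)|\lesssim(1+\rho(x,x_0)/k)^{-N}$ for all $x$. Taking $N>2D$, we see that both $h$ and $v+h$ satisfy \eqref{three}. Step 1 gives the claim.

\emph{Step 3.} By homogeneity and by splitting $b$ into its positive and negative parts,
\[\|\sqrt k\,d(I+k\Delta)^{-1/2}b\|_{H^1}\lesssim m(B)^{1/2}\|b\|_2\]
for every $b$ supported in a ball $B$ of radius $k$. Cover $\Gamma$ by balls of radius $k$ with bounded overlap, and partition each $C_j$ accordingly. By the Cauchy--Schwarz inequality, the part $b\1_{C_j}$ of a molecule contributes $\lesssim V(x,2^jk)^{1/2}\|b\|_{L^2(C_j)}\le2^{-j\epsilon}$. These contributions are summable.
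\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Assertion (1) follows from Proposition \ref{iso} and Theorem \ref{equal}. The estimates \eqref{sharp} are in Proposition \ref{burk}, and their optimality is Proposition \ref{optimal} below.

\medskip
We prove (2). Let $\mathcal S$ take values in the functions on a measure space $(Y,\nu)$. We only use that $\|\mathcal Sf\|_2\le\|f\|_2$ on $L^2_0$ and that $\|\mathcal Sa\|_1\le1$ for all atoms $a$, which we may assume after normalization. For $f\in\F$, write
\[f=\tau_\lambda f+\sum_{k\ge0}\big(\tau_{2^{k+1}\lambda}f-\tau_{2^k\lambda}f\big).\]
The sum is finite. Lemma \ref{step}, Chebyshev's inequality and Lemma \ref{basic}(ii) give
\[\nu\{|\mathcal Sf|>2\lambda\}\lesssim\sum_{k\ge0}2^kn_f(2^k\lambda)\le\lambda^{-2}\sum_{k\ge0}2^{-k}\int\psi_{2^k\lambda}(f)\,dm .\]
The last expression is continuous on $L^2$, so the bound between the outer terms extends to all $f\in L^2_0$. Multiply by $\lambda^{p-1}$ and integrate. By \eqref{psip},
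\[\|\mathcal Sf\|_p^p\lesssim C_p\sum_{k\ge0}2^{k(1-p)}\|f\|_p^p ,\]
which proves (2).

\medskip
We prove (3). Lemma \ref{atomF} and (b) give $H^1(\Gamma)\subset H^1_\rho(\Gamma)$. Since $du=R(Au)$, they also give $H^1(T_\Gamma)\subset H^1_\rho(T_\Gamma)$ by Theorem \ref{old}. Lemma \ref{molecule} gives the reverse inclusion for forms.

Finally, let $f\in H^1_\rho(\Gamma)\cap L^2$. Then $Rf\in H^1(T_\Gamma)$, so $Rf=Rf'$ for some $f'\in H^1(\Gamma)$ with $\|f'\|_{at}\lesssim\|f\|_{H^1_\rho}$. Applying $d^*$ gives $A(f-f')=0$. Hence $f=f'$, by \eqref{liouville} and $m(\Gamma)=\infty$. By density, $H^1_\rho(\Gamma)\subset H^1(\Gamma)$. \qed

\medskip
It remains to justify Remark \ref{vertex}. If $u$ is elementary with set $E$, then $\nabla u$ is supported in a set of measure at most $\kappa m(E)$. So $\|\nabla u\|_1\le\sqrt\kappa$. This gives the embedding, and it allows us to apply (2) to $\mathcal Sf(x)=|Rf|_x$.

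\appendix

\section{Examples of graphs showing that the constants are optimal}\label{examples}

Our examples are weighted half-lines. After two limits, their Riesz transforms reduce to the operator
\[\Lambda f(t)=\frac1t\,\I f(t)-f(t),\qquad \I f(t)=\int_0^tf,\]
on $L^2(0,\infty)$. The $L^p$ norm of $\Lambda$ for $p\le2$ is known to be $1/(p-1)$ \cite{BJ}. To reach the weak type constant $2$, we also use loops, which concentrate the gradient on a small part of $T_\Gamma$.

For a Radon measure $r$ on $[0,\infty)$, let $G_r$ be the nonnegative self-adjoint operator on $L^2(0,\infty)$ associated with the closed form
\[q_r(h)=\int|\I h|^2\,dr ,\]
taken on its maximal domain. The set $\mathcal K$ of compactly supported $h\in L^2$ with integral zero is a core for $q_r$. Indeed, if $\chi$ is a smooth cutoff equal to $1$ near $0$, then $(\chi(\cdot/T)\I h)'\to h$ in the form norm as $T\to\infty$, by Hardy's inequality and dominated convergence.

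For $0<\alpha<1$, put $\sigma(t)=\alpha^{-1}t^{1/\alpha-1}$ and $G=G_{\sigma^2dt}$. Let $\sigma\I=U_\alpha G^{1/2}$ be the polar decomposition. The operator $U_\alpha$ is, up to sign, the Riesz transform of a Bessel operator of dimension $\alpha$.

\begin{lem}\label{bessel}
$U_\alpha\to\Lambda$ strongly on $L^2(0,\infty)$ as $\alpha\to0$.
\end{lem}

\begin{proof}
For $\nu>-1$, the Hankel transform $\mathcal H_\nu$, with kernel $\sqrt{x\xi}J_\nu(x\xi)$, is a unitary involution of $L^2(0,\infty)$. In terms of the Mellin transform \cite[Chapter VIII]{Tit}, it maps
\[x^{-1/2+iy}\quad\text{to}\quad2^{iy}\,\frac{\Gamma((\nu+1+iy)/2)}{\Gamma((\nu+1-iy)/2)}\,\xi^{-1/2-iy}.\]
Let $\nu=\alpha/2-1$. The unitary map $h\mapsto\tilde h(x)=\sqrt\alpha\,x^{(\alpha-1)/2}h(x^\alpha)$ turns $\sigma\I h$ into
\[x^{-\nu-1/2}\int_0^xs^{\nu+1/2}\tilde h(s)\,ds=\int_0^\infty\sqrt{x\xi}\,J_{\nu+1}(x\xi)\,\xi^{-1}\mathcal H_\nu\tilde h(\xi)\,d\xi .\]
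The equality follows from Parseval's formula and $(s^{\nu+1}J_{\nu+1})'=s^{\nu+1}J_\nu$. Thus $\sigma\I$ extends the closed operator $\mathcal H_{\nu+1}\xi^{-1}\mathcal H_\nu$. The domain of the latter contains the core $\mathcal K$, because $\mathcal H_\nu\tilde h(\xi)=O(\xi^{\nu+5/2})$ at $0$ for $h\in\mathcal K$. So the two operators coincide, and $U_\alpha$ corresponds to $\mathcal H_{\nu+1}\mathcal H_\nu$.

It follows that $U_\alpha$ is the Mellin multiplier that multiplies $t^{-z}$, for $\operatorname{Re}z=\frac12$, by
\[\frac{\Gamma(\alpha(1-z)/2)\,\Gamma((1+\alpha z)/2)}{\Gamma(\alpha z/2)\,\Gamma((1+\alpha(1-z))/2)} .\]
This symbol has modulus $1$. As $\alpha\to0$, it tends to $z/(1-z)$, which is the symbol of $\Lambda$.
\end{proof}

\begin{lem}\label{mosco}
Suppose that $r_j\to\sigma^2dt$ vaguely on $[0,\infty)$, that $(h_j)$ is bounded in $L^2$, and that $f_j=G_{r_j}^{1/2}h_j$ tends to $f$ in $L^2$. Then $U_\alpha f$ is continuous, and $\sigma\I h_j\to U_\alpha f$ locally uniformly.
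\end{lem}

\begin{proof}
Let $q=q_{\sigma^2dt}$. If $k_j\to k$ weakly in $L^2$, then $\I k_j\to\I k$ locally uniformly, so $\liminf q_{r_j}(k_j)\ge q(k)$. Moreover, $q_{r_j}\to q$ on the core $\mathcal K$. The forms therefore converge in the sense of Mosco, which implies that $G_{r_j}\to G$ in the strong resolvent sense \cite{Mos}.

In particular, $(1+G_{r_j}^{1/2})^{-1}\to(1+G^{1/2})^{-1}$ strongly. Since $h_j=(1+G_{r_j}^{1/2})^{-1}(h_j+f_j)$, every weak limit point $h$ of $(h_j)$ satisfies $G^{1/2}h=f$. Hence $\sigma\I h=U_\alpha f$, and the conclusion follows.
\end{proof}

\begin{prop}\label{optimal}
Consider the nearest neighbor graphs on $\N$, with loops, whose weights are bounded above and below. If \eqref{sharp} holds on all of them with constants $c_p$ and $c_1$ in place of $1/(p-1)$ and $2$, then $c_p\ge1/(p-1)$ and $c_1\ge2$.
\end{prop}

These graphs satisfy \eqref{LB}, \eqref{D} and \eqref{UE} with $\beta\equiv2$, by \cite{Del}.

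\begin{proof}
Fix $\alpha$, a function $f\in C_c^\infty(0,\infty)$, and a continuous function $\theta:[0,\infty)\to(0,1)$ that is eventually constant. Let $\sigma_j(t)=\sigma(\min\{\max\{t,1/j\},j\})$. For $\epsilon=\epsilon_j>0$, define recursively $t_0=0$ and
\[m(k)=\frac\epsilon{\sigma_j(t_k)\sqrt{\theta(t_k)}},\qquad t_{k+1}=t_k+m(k),\qquad\mu_{k,k+1}=\frac{\theta(t_k)m(k)}2 .\]
Set $\mu_{kk}=m(k)-\mu_{k,k+1}-\mu_{k-1,k}$, with $\mu_{-1,0}=0$. We choose $\epsilon_j$ so small that $\sup_km(k)\le1/j$ and $\inf_k\mu_{kk}>0$. This is possible because $\sup\theta<1$ and $\sigma_j,\theta$ are uniformly continuous and bounded below.

Identify the vertex $k$ with the interval $[t_k,t_{k+1})$, and $L^2(\N)$ with a space of step functions. Let $\Delta_j=2\epsilon^{-2}\Delta$. Then
\[\langle\Delta_jF,F\rangle=\sum_k\frac{|F(k+1)-F(k)|^2}{\sigma_j(t_k)^2m(k)} .\]
Summation by parts shows that the supremum of $2\langle h,F\rangle-\langle\Delta_jF,F\rangle$ over finitely supported $F$ equals $q_{r_j}(h)$, where
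\[r_j=\sum_k\sigma_j(t_k)^2m(k)\,\delta_{t_{k+1}} .\]
So $G_{r_j}=\Delta_j^{-1}$ on step functions. Also $r_j\to\sigma^2dt$ vaguely.

Let $f_j(k)=f(t_k)$. Then $f_j\to f$ in every $L^p$, and $h_j=\Delta_j^{1/2}f_j$ is bounded in $L^2$, so Lemma \ref{mosco} applies. Summing the identity $d^*Rf_j=Af_j$ over $\{0,\dots,k\}$ gives
\[Rf_j(k,k+1)=\frac{\sigma_j(t_k)\,\I h_j(t_{k+1})}{\sqrt{\theta(t_k)}} .\]
The two oriented edges between $k$ and $k+1$ have total measure $\theta(t_k)m(k)$. Letting $j\to\infty$ and using Fatou's lemma, we get
\begin{equation}\label{limit}
\int_0^\infty|U_\alpha f|^p\,\theta^{1-p/2}\,dt\le c_p^p\|f\|_p^p,\qquad\int_{\{|U_\alpha f|^2>\theta\}}\theta\,dt\le c_1\|f\|_1 .
\end{equation}

In the first inequality, let $\theta\to1$. In the second, take $\theta=(1-\eta)\min\{1,|U_\alpha f|^2\}+\eta^2$ on $[0,1/\eta]$, and let $\eta\to0$. Then let $\alpha\to0$, using Lemma \ref{bessel}. By density, we obtain
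\[\|\Lambda f\|_p\le c_p\|f\|_p\quad(f\in L^p),\qquad\int_0^\infty\min\{1,|\Lambda f|^2\}\,dt\le c_1\|f\|_1\quad(f\in L^1\cap L^2).\]
For $f=t^{-z}\1_{(0,1)}$ with $0<z<1/p$, we have $\Lambda f=\frac z{1-z}f$ on $(0,1)$. Letting $z\uparrow1/p$ gives $c_p\ge1/(p-1)$. For $f=(\log(1/t))_+$, we have $\|f\|_1=1$ and $\Lambda f=\min\{1,1/t\}$. This gives $c_1\ge2$.
\end{proof}

\section{The case of Riemannian manifolds}\label{manifolds}

\subsection{Results}

Let $M$ be a complete connected Riemannian manifold, with measure $m$, exterior derivative $d$ and Laplacian $\Delta=d^*d$. Let $A=\Delta^{1/2}$, whose domain is $W^{1,2}(M)$, and define $L^2_0$ and $R$ as before. An elementary function is now a bounded $u\in W^{1,2}(M)$ that vanishes outside a set $E$ of finite positive measure and satisfies $\|du\|_2\le m(E)^{-1/2}$. Let $H^1(M)$ and $H^1(T^*M)$ be the atomic spaces generated by the corresponding $Au$ and $du$.

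\begin{theo}\label{mainM}
For $f\in L^2_0$, $1<p\le2$ and $\lambda>0$,
\[\|Rf\|_p\le\frac1{p-1}\|f\|_p\qquad\text{and}\qquad m\{|Rf|>\lambda\}\le\frac2\lambda\|f\|_1 .\]
For each $n\ge2$, both constants are optimal among manifolds of dimension $n$. Moreover, $H^1(M)$ and $H^1(T^*M)$ embed in $L^1$, the Riesz transform maps the first boundedly onto the second, and assertion (2) of Theorem \ref{main} holds.
\end{theo}

The weak type upper bound is due to \cite{CJLL}; our contribution there is its optimality. We do not claim the maximal characterization, or the injectivity of $R$ on $H^1$, on manifolds.

\subsection{Proof of the estimates}

Let $F\in C_c^\infty(M)$ and $f=AF$. Such functions $f$ are dense in $L^2_0$. They are bounded, since $f$ is a multiple of $\int_0^\infty(F-e^{-t\Delta}F)t^{-3/2}dt$. By subordination, $e^{-tA}$ is self-adjoint and sub-Markovian. Set $A_t=(I-e^{-tA})/t$.

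\emph{The decomposition.} Apply Lemmas \ref{exist} and \ref{basic} with $K=e^{-tA}$, at height $t\lambda$. We obtain functions $u_t$, bounded in $L^1\cap L^\infty$, such that $w_t=F-u_t$ and $g_t=A_tw_t$ satisfy
\[|g_t|\le\lambda,\qquad g_tu_t=\lambda|u_t|,\qquad\|g_t\|_2\le\|A_tF\|_2\le\|f\|_2 .\]
Along a sequence $t\to0$, we have $u_t\to u$ and $g_t\to g$ weakly in $L^2$. Then $u\in L^1\cap L^\infty$ and $|g|\le\lambda$. Testing against the domain of $A$ shows that $w=F-u$ belongs to this domain, with $Aw=g$.

Since $\langle A_tw_t,w_t\rangle\ge2\langle A_tw,w_t\rangle-\langle A_tw,w\rangle$, and the right side tends to $\langle g,w\rangle$, we get
\[\lambda\|u\|_1\le\liminf\big(\langle g_t,F\rangle-\langle A_tw_t,w_t\rangle\big)\le\langle g,u\rangle .\]
Thus $f=g+Au$, with $g=\lambda\sgn u$ on $\Omega=\{u\ne0\}$. In particular, $m(\Omega)\le\lambda^{-2}\|g\|_2^2<\infty$.

\emph{The Burkholder inequality.} For any $u\in W^{1,2}$ such that $\Omega=\{u\ne0\}$ has finite measure,
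\begin{equation}\label{katoM}
\int_{\Omega^c}|Au|\,dm\le\int_\Omega\sgn(u)\,Au\,dm .
\end{equation}
Indeed, the same inequality for $A_t$ follows from $\|e^{-tA}u\|_1\le\|u\|_1$, and $A_tu\to Au$ in $L^2$.

Return to the decomposition of $f$. Off $\Omega$, we have $g^2=\psi_\lambda(g)\le\psi_\lambda(f)+2\lambda|Au|$. On $\Omega$, we have
\[g^2+(\lambda-|f|)_+^2=\psi_\lambda(f)-2\lambda(|f|-\lambda)\le\psi_\lambda(f)-2\lambda\sgn(u)Au .\]
With \eqref{katoM}, this gives
\begin{equation}\label{energyM}
\|g\|_2^2+\int_\Omega(\lambda-|f|)_+^2\,dm\le\int\psi_\lambda(f)\,dm .
\end{equation}
Since $du=0$ almost everywhere off $\Omega$, we have $Rf=Rg$ there. Hence
\[\int\min\{|Rf|,(\lambda-|f|)_+\}^2\,dm\le\int\psi_\lambda(f)\,dm .\]
This extends to all $f\in L^2_0$ by Fatou's lemma, and Lemma \ref{integ} gives the two estimates.

\emph{The Hardy spaces.} An elementary $u$ satisfies $\|du\|_1\le1$, and $\|Au\|_1\le2$ by \eqref{katoM}. The first paragraph of the proof of Proposition \ref{iso} shows that $R$ is well defined on $H^1(M)$, bounded and onto.

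For assertion (2), take $f=AF$ as above. Choose a decomposition at each height $2^k\lambda$, with $u=0$ once $2^k\lambda\ge\|f\|_\infty$. The argument of Section \ref{proofmain} then applies, with \eqref{energyM} in place of Lemma \ref{basic}(ii).

\subsection{Manifolds showing that the constants are optimal}

Fix $\alpha$, $f$ and $\theta$ as in the proof of Proposition \ref{optimal}. Cut $[1/j,j]$ into intervals of length at most $1/j$. From each of them keep a closed subinterval, whose relative length is the value of $\theta$ at the midpoint. Let $E_j$ be the union of these subintervals.

Choose a smooth, positive, even function $\sigma_j$ on $\R$, constant for large $|t|$, as follows. On $E_j$ it is within $1/j$ of $\sigma/\sqrt\theta$, and $\int_{[0,j]\setminus E_j}\sigma_j^2\,dt\le1/j$. Then, vaguely on $[0,\infty)$,
\[\1_{E_j}\,dt\to\theta\,dt\qquad\text{and}\qquad r_j:=\sigma_j^2\,dt\to\sigma^2\,dt .\]

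Let $M_j=\R\times(\R/\mathbb Z)^{n-1}$, with the complete metric $\sigma_j^2dt^2+\sigma_j^{-2/(n-1)}d\varphi^2$. Its volume is $dt\,d\varphi$, and $|dF|=|F'|/\sigma_j$ when $F$ depends only on $t$. The even functions of $t$ form an invariant subspace for $\Delta$. The variational formula used in Appendix \ref{examples} shows that $\Delta^{-1}=G_{r_j}$ on this subspace.

Let $f_j$ be the even function given for $t\ge0$ by
\[f_j(t)=-\int_t^\infty f'\,\sigma_j^2\,\sigma^{-2}\,ds .\]
These functions are smooth, uniformly bounded and supported in a fixed compact set. They converge pointwise to $f$ on $[0,\infty)$, and their energies are bounded. So Lemma \ref{mosco} applies to $h_j=Af_j$.

Integrating $d^*Rf_j=h_j$ from $0$ to $t$ gives $|Rf_j|=\sigma_j|\I h_j|$. Hence $|Rf_j|-|U_\alpha f|/\sqrt\theta\to0$ on $E_j$, uniformly on compact subsets of $(0,\infty)$. Any constants $c_p$ and $c_1$ that are valid on all the $M_j$ therefore satisfy \eqref{limit}. The end of the proof of Proposition \ref{optimal} gives $c_p\ge1/(p-1)$ and $c_1\ge2$. \qed

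\end{document}
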